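\documentclass{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ds}{\mathsf s}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Binary blocks and the hardness of power maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t$ be an exponent modulo $2^n-1$. How well can the map $x\mapsto x^t$ on the field with $2^n$ elements be approximated in low degree over $\F_2$? Our main theorem shows that a quotient of two maps of degree $d$ can agree with $x^t$ on a set of density $\varepsilon$ for one reason only: on a subgroup of index at most about $1/\varepsilon$, the exponent can be replaced by one having $O(d^2\log^4(2/\varepsilon))$ blocks of $\mathtt 1$s. The index is asymptotically optimal, and the number of blocks is optimal up to logarithmic factors. As a consequence, every exponent with more than polylogarithmically many blocks is hard for constant-depth circuits with parity gates. We also answer a question of Kim by characterizing the exponents that have Kopparty's \emph{shifting property}.
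\end{abstract}

\section{Introduction}

Let $n\ge2$ and $M=2^n-1$, and let $\F$ be the field with $2^n$ elements. This paper is about the \emph{power maps} $x\mapsto x^t$ on $\F^*$, where $t\in\Z_M=\Z/M\Z$. Write the least nonnegative representative of $t$ in binary,
\[
t=\sum_{0\le i<n}t_i2^i .
\]
Squaring is linear over $\F_2$ and rotates these digits, so we read their indices modulo $n$. Two statistics of the digits give upper bounds for the cost of computing $x^t$.
\begin{enumerate}
\item If $\ds(t)$ is the sum of the digits, then $x^t$ is a product of $\ds(t)$ linear maps.
\item If $B(t)=\#\{i:(t_i,t_{i+1})=(1,0)\}$ is the number of cyclic blocks of $\mathtt 1$s, then $x^t$ is a quotient of two products of $B(t)$ linear maps.
\end{enumerate}
The second statement holds because a block is a difference of two powers of two:
\begin{equation}\label{eqn_pm}
t=t^+-t^-\quad\text{in }\Z_M,\qquad \ds(t^+)=\ds(t^-)=B(t).
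\end{equation}

We are interested in lower bounds. By a \emph{circuit} we mean a Boolean circuit with NOT gates and with AND, OR and parity gates of unbounded fan-in. Constant depth and polynomial size define the class $\mathrm{AC}^0[\oplus]$. Linear maps are cheap in this model, so the basis in which $\F$ is written does not matter. Healy and Viola~\cite{HV} studied field arithmetic in constant depth. Kopparty~\cite{Kopparty} proved that cube roots and cubic residue symbols require exponential size, and that smaller circuits compute the cubic residue symbol on at most a proportion $1/3+o(1)$ of the field. He also treated $q$th roots and $q$th residues; for the latter see also Beck and Li~\cite{BL}. His proof adapts the method of Razborov~\cite{Razborov} and Smolensky~\cite{Smolensky} to the monomials $x^a$, and rests on the following notion.

\begin{definition}
Let $\mathcal L=\{a\in\Z_M:\ds(a)\le n/2\}$. The exponent $t$ has the \emph{$\varepsilon$-shifting property} if
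\[
\bigl|\mathcal L\cup(t+\mathcal L)\bigr|\ge\bigl(\tfrac12+\varepsilon\bigr)2^n.
\]
\end{definition}

Kopparty verified this property for exponents whose digits are essentially periodic. He conjectured that linearly many blocks suffice, and this was proved by Kim~\cite{Kim}.

\begin{theoremA}
For every $c>0$ there is an $\varepsilon>0$ such that, for large $n$, each $t$ with $B(t)\ge cn$ has the $\varepsilon$-shifting property. For these $t$, circuits of fixed depth need size $2^{n^{\Omega(1)}}$ to compute $x^t$, even if they may err on a small constant proportion of the inputs.
\end{theoremA}

Kim observed that the property fails when $B(t)=o(\sqrt n)$, and he left the following question open.

\begin{problem}[Kim]
Give a full characterization of the $\varepsilon$-shifting property.
\end{problem}

Behind it stands the question of which power maps are hard. Theorem~A says nothing about exponents with $o(n)$ blocks, nor about circuits that succeed on only a small part of the field.

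We solve Kim's problem by an asymptotic formula for the best $\varepsilon$ (Theorem~\ref{thm_shift}). The formula shows that the shifting property never reaches beyond Theorem~A. Our main result (Theorem~\ref{thm_main}) does without this property. It applies to all exponents and to exponentially small success probabilities. The exponents for which it gives no lower bound are, on a large subgroup, reducible to one inversion $x\mapsto x^{-1}$. We do not decide whether inversion itself belongs to $\mathrm{AC}^0[\oplus]$.

\section{Preliminaries and notation}\label{sec_prelim}

We write $\|\xi\|$ for the distance from $\xi$ to the nearest integer. The constants $c,C>0$ and those implied by $O$ and $\ll$ are absolute. The \emph{order} of an element of $\Z_M$ is its additive order, and the \emph{density} of $S\subseteq\F^*$ is $|S|/M$.

\subsection{Counting blocks}

It is convenient to replace $B$ by a subadditive quantity. Put
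\[
\xi_i(t)\eqdef\frac{2^it}{M}\in\mathbb R/\Z,
\qquad
N(t)\eqdef\sum_{0\le i<n}\|\xi_i(t)\|.
\]
Then $N(t+t')\le N(t)+N(t')$. Both $N$ and $B$ are invariant under $t\mapsto2t$ and $t\mapsto-t$.

\begin{lemma}\label{lem_norm}
\textup{(a)} For all $t\in\Z_M$ we have
\[
\tfrac12B(t)\le N(t)\le2B(t),\qquad
\sum_{0\le i<n}\|\xi_i(t)\|^{1/2}\le5B(t).
\]
\textup{(b)} Let $\xi\notin\Z$ be a rational number with odd denominator at most $2^r$. Among any $r$ consecutive integers $h\ge0$ there is one with $\|2^h\xi\|\ge1/4$.
\end{lemma}

\begin{proof}
(a) The binary expansion of $\xi_i(t)$ is periodic and begins with $t_{n-1-i},t_{n-2-i}$. These two digits differ for $2B(t)$ values of $i$, and then $\|\xi_i(t)\|\ge1/4$. This gives the lower bound. Both sums are subadditive in $t$ and invariant under doubling and negation. For $t=1$ they are at most $1$ and $1/(\sqrt2-1)<5/2$, respectively. The upper bounds now follow from~\eqref{eqn_pm}.

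(b) We always have $\|2^h\xi\|\ge2^{-r}$, and this distance doubles with each step as long as it is less than $1/4$.
\end{proof}

\subsection{Carry matrices}

Correlations of the sum-of-digits function are given by products of $2\times2$ matrices; see Morgenbesser and Spiegelhofer~\cite{MS}. Sobolewski and Spiegelhofer~\cite{SS} treat the entries of these matrices as free parameters and group the factors by blocks. We need their product at a real value of the parameters, closed up to a trace. It is estimated by row sums, as the characteristic function is in~\cite{SW}.

\begin{lemma}\label{lem_matrix}
Let $\vartheta>0$ and $z=e^{-\vartheta}$. For all $t\in\Z_M$ we have
\[
\sum_{a\in\Z_M}z^{\ds(a)+\ds(a+t)}\le2\,(1+z^2)^n(\cosh\vartheta)^{-B(t)}.
\]
\end{lemma}

\begin{proof}
Let $0\le a,t<M$, and let $b$ be the residue of $a+t$ modulo $M$. Then $a+t+c_0=b+2^nc_0$ for some $c_0\in\{0,1\}$. Hence there are carries $c_i\in\{0,1\}$ such that
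\begin{equation}\label{eqn_carry}
a_i+t_i+c_i=b_i+2c_{i+1}\qquad(0\le i<n),
\end{equation}
and $c_n=c_0$. Give the $i$th equation the weight $z^{a_i+b_i}/(1+z^2)$ and sum over $a_i,b_i$. With rows indexed by $c_i$ and columns by $c_{i+1}$, we obtain the matrix $A_{t_i}$, where
\[
A_0=\begin{pmatrix}1&0\\ \alpha&\alpha\end{pmatrix},\qquad
A_1=\begin{pmatrix}\alpha&\alpha\\0&1\end{pmatrix},\qquad
\alpha=\frac z{1+z^2}=\frac1{2\cosh\vartheta}.
\]
Our sum is therefore at most $(1+z^2)^n$ times the trace of $A_{t_0}\cdots A_{t_{n-1}}$. For $t=0$ the trace is at most $2$. Otherwise a cyclic rotation turns the product into one of $B(t)$ factors $A_1^kA_0^\ell$ with $k,\ell\ge1$. The row sums of $A_0$ and $A_1$ are at most $1$. Those of $A_1A_0$ are $\alpha+2\alpha^2$ and $2\alpha$, hence at most $2\alpha$. Thus the trace is at most $2(2\alpha)^{B(t)}$.
\end{proof}

\subsection{Degrees of maps}

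The \emph{degree} of a map $P:\F\to\F$ is the largest degree of its coordinates, regarded as multilinear polynomials over $\F_2$. The maps of degree at most $d$ are the $\F$-linear combinations of the $x^a$, $0\le a\le M$, for which $a$ has at most $d$ nonzero binary digits~\cite{Carlet}. The degree is subadditive under products and is unchanged by squaring.

\begin{definition}
For $S\subseteq\F^*$, let $\deg_S(t)$ be the least $d\ge0$ for which there are maps $P,Q$ of degree at most $d$ with
\begin{equation}\label{eqn_PQ}
Q(x)\ne0\quad\text{and}\quad x^t=P(x)/Q(x)\qquad\text{for all }x\in S.
\end{equation}
Let $D_\varepsilon(t)$ be the minimum of $\deg_S(t)$ over all sets $S$ of density at least $\varepsilon$.
\end{definition}

Ordinary approximation by a map of low degree is the case $Q=1$. In~\eqref{eqn_PQ} the map $P$ has no zero on $S$ either. It follows that
\begin{equation}\label{eqn_degS}
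\deg_S(\pm2^it)=\deg_S(t),\qquad \deg_S(t+t')\le\deg_S(t)+\deg_S(t').
\end{equation}

A random map computes a function \emph{with error $\eta$} if it is correct at each fixed input with probability at least $1-\eta$. We use two known constructions, valid for $0<\eta\le1/2$.
\begin{itemize}
\item[(R)] A circuit with $G$ gates and depth $h$ is computed with error $\eta$ by a random map of degree at most $\lceil\log_2(G/\eta)\rceil^h$ (Razborov~\cite{Razborov}).
\item[(AW)] A symmetric Boolean function of $m$ bits is computed with error $\eta$ by a random polynomial over $\F_2$ of degree $O(\sqrt{m\log(1/\eta)})$ (Alman and Williams~\cite{AW}).
\end{itemize}

\section{Main theorems}\label{sec_main}

A large number of blocks does not by itself prevent approximation on a small set. If $\tau\in\Z_M$ has order $k$, then $x^\tau=1$ on the subgroup of index $k$ in $\F^*$, and there $x^t=x^{t-\tau}$. For real $K\ge1$ we therefore define
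\[
B_K(t)\eqdef\min\bigl\{B(t-\tau):\tau\in\Z_M\text{ has order at most }K\bigr\}.
\]
By~\eqref{eqn_pm} we have $D_{1/K}(t)\le B_K(t)$. The main theorem says that these subgroups account for all approximable exponents.

\begin{theorem}\label{thm_main}
Let $0<\varepsilon,\delta\le1$, and let $d\ge1$ be an integer. Every $t\in\Z_M$ with $D_\varepsilon(t)\le d$ satisfies
\[
B_{(1+\delta)/\varepsilon}(t)\le C\,\frac{d^2}{\delta^2}\,\log^4\frac2{\delta\varepsilon}.
\]
\end{theorem}

The following converse, proved in Section~\ref{sec_upper}, shows that $d^2$ is the right order.

\begin{proposition}\label{prp_upper}
For all $t\in\Z_M$ and $K\ge1$ we have
\[
D_{(1-1/n)/K}(t)\le C\sqrt{B_K(t)}\,(\log n)^{5/2}.
\]
\end{proposition}

Our second theorem answers Kim's question.

\begin{theorem}\label{thm_shift}
As $n\to\infty$ we have, uniformly for $t\in\Z_M$,
\[
\frac{|\mathcal L\cup(t+\mathcal L)|}{2^n}
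=\frac12+\frac1\pi\arcsin\sqrt{\frac{2N(t)}n}+o(1).
\]
In particular, a sequence of exponents has the $\varepsilon$-shifting property for some fixed $\varepsilon>0$ and all large $n$ if and only if $\liminf B(t)/n>0$.
\end{theorem}

\subsection{Remarks and corollaries}

\begin{corollary}\label{cor_circuit}
Suppose that a circuit with $G\ge2$ gates and depth $h\ge1$ computes $x^t$ on a set of density at least $\varepsilon$. Then, for $0<\delta\le1$,
\[
B_{(1+\delta)/\varepsilon}(t)\le\delta^{-2}\Bigl(C\log\frac G{\delta\varepsilon}\Bigr)^{2h+4}.
\]
If $\varepsilon\ge2/5$, then $G\ge\exp\bigl(c\,B(t)^{1/(2h)}\bigr)$.
\end{corollary}

\begin{proof}
Apply (R) with $\eta=\delta\varepsilon/4$. By averaging, some map of degree at most $d=\lceil\log_2(G/\eta)\rceil^h$ agrees with $x^t$ on a set of density at least $(1-\delta/4)\varepsilon$. Use Theorem~\ref{thm_main} with this density and with $\delta/2$ in place of $\delta$. As $(1+\delta/2)/(1-\delta/4)\le1+\delta$, the first claim follows. For the second, take $\varepsilon=2/5$ and $\delta=1/10$. Since $M$ is odd, $B_K(t)=B(t)$ for $K<3$. The theorem then gives $B(t)\ll d^2$.
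\end{proof}

We add some comments on the range of these results.
\begin{enumerate}
\item (Few blocks). Constant-depth circuits of quasipolynomial size can compute $x^t$ only if $B(t)\le(\log n)^{O(1)}$. If all blocks of $\mathtt 1$s in $t$ have polylogarithmic length, this condition is also sufficient, since $x^t$ then has polylogarithmic degree.
\item (Hardness without shifting). The exponent $t=(4^m-1)/3$, where $m=\lfloor n^{1/100}\rfloor$, has $m$ blocks. It has no shifting property, but it needs circuits of size $2^{n^{\Omega(1)}}$ at every fixed depth.
\item (Prime degree). If $n$ is prime, every prime factor of $M$ is congruent to $1$ modulo $n$. Then $B_n(t)=B(t)$, and subgroups play no role for $\varepsilon\ge2/n$.
\end{enumerate}

\begin{example}
Let $k>1$ divide $M$, and consider the $k$th residue symbol, $t=M/k$. If $\tau$ has order less than $k$, then $t-\tau$ is nonzero and has order less than $k^2$. Lemma~\ref{lem_norm} gives $B(t-\tau)\gg n/\log k$. By Theorem~\ref{thm_main}, a quotient of maps of degree $d$ computes the symbol on a set of density at most $(1+\delta)/k$, provided that
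\[
d^2\log^5(k/\delta)\le c\,\delta^2n.
\]
A constant map achieves $1/k$. The order $k$ may be exponentially large in a power of $n$.
\end{example}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Throughout this section $S\subseteq\F^*$ is a fixed set of density at least $\varepsilon$. We first show that exponents of low degree on $S$ cannot form a large family in which all differences have many blocks. This is applied once to an arithmetic progression and once to a cube. The two applications together locate $t$ near an element of small order.

\subsection{A packing inequality}

As in~\cite{Kopparty}, we count dimensions of spaces of monomials. For $E\subseteq\Z_M$ let $V_E$ be the $\F$-span of the functions $x^a$, $a\in E$, on $\F^*$. It has dimension $|E|$. The next lemma is the usual averaging argument for codes with a transitive symmetry group. For the analogous fact about multivariate polynomials, compare~\cite{KS}.

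\begin{lemma}\label{lem_restrict}
The restriction of $V_E$ to $S$ has dimension at least $\varepsilon|E|$.
\end{lemma}

\begin{proof}
Choose a set $I\subseteq\F^*$ of $|E|$ points on which the functions in $V_E$ take arbitrary values. The space $V_E$ is invariant under the substitutions $x\mapsto gx$, so each dilate $gI$ has the same property. The mean of $|gI\cap S|$ over $g\in\F^*$ is $|E||S|/M$.
\end{proof}

The loss in this lemma is a factor, and not an additive term. This allows us to use sets $E$ of very small density, whose translates are nearly disjoint.

\begin{proposition}\label{prp_packing}
Let $T\subseteq\Z_M$ have $K$ elements, and suppose that $B(u-u')\ge R$ for all distinct $u,u'\in T$. Let $D\ge0$ be an integer, and let $Q_*$ be a function without zeros on $S$. Assume that for each $u\in T$ the function $Q_*(x)x^u$ agrees on $S$ with a map of degree at most $D$. Then, for $0<\vartheta\le1$,
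\[
\varepsilon K\bigl(1-2Ke^{-\vartheta^2R/3}\bigr)\le e^{2\vartheta D}.
\]
\end{proposition}

\begin{proof}
Put $W_j=\{a\in\Z_M:\ds(a)\le j\}$. Multiplication by $Q_*$ embeds the restriction of $V_{W_j+T}$ to $S$ into the restriction of $V_{W_{j+D}}$. By Lemma~\ref{lem_restrict},
\[
\varepsilon\,|W_j+T|\le|W_{j+D}|\qquad(j\ge0).
\]
Let $z=e^{-\vartheta}$. Multiplying by $(1-z^2)z^{2j}$ and summing over $j$, we get
\begin{equation}\label{eqn_weighted}
\varepsilon\sum_{a\in\Z_M}\max_{u\in T}z^{2\ds(a-u)}\le z^{-2D}Z,
\qquad\text{where}\quad Z\eqdef\sum_{a\in\Z_M}z^{2\ds(a)}.
\end{equation}
Note that $Z=(1+z^2)^n-z^{2n}\ge\frac12(1+z^2)^n$.

Nonnegative numbers $v_u$ satisfy
\[
\max_uv_u\ge\sum_uv_u-\sum_{\{u,u'\}}\sqrt{v_uv_{u'}},
\]
where the last sum is over unordered pairs of distinct indices. (It suffices to keep the pairs containing an index at which the maximum is attained.) By Lemma~\ref{lem_matrix}, the sum on the left of~\eqref{eqn_weighted} is therefore at least
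\[
KZ-\binom K2\cdot4Z(\cosh\vartheta)^{-R}.
\]
Finally, $\cosh\vartheta\ge e^{\vartheta^2/3}$ for $0<\vartheta\le1$.
\end{proof}

\subsection{Progressions and cubes}

Set
\[
L\eqdef\log\frac2{\delta\varepsilon},\qquad r\eqdef2\Bigl\lceil\log_2\frac4\varepsilon\Bigr\rceil,
\]
so that $4\le r\ll L$ and $2^{r/2}\ge4/\varepsilon$.

\begin{lemma}\label{lem_multiple}
If $\deg_S(t)\le d$, where $d\ge1$ is an integer, then there is an odd positive integer $k\le(1+\delta)/\varepsilon$ such that $B(kt)\ll\delta^{-2}d^2L^3$.
\end{lemma}

\begin{proof}
Let $K=\lfloor(1+\delta)/\varepsilon\rfloor+1$. Then $\varepsilon K>1+\delta$ and $K\le3/\varepsilon\le2^r$. Let $R$ be the minimum of $B(kt)$ for $1\le k<K$. It is attained at an odd $k$, because doubling does not change $B$. We may assume that $R>0$. Then $T=\{kt:0\le k<K\}$ has $K$ elements.

Take $P,Q$ as in~\eqref{eqn_PQ}. On $S$ we have
\[
Q^{2^r-1}x^{kt}=P^kQ^{2^r-1-k}.
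\]
The right side has degree at most $rd$, since $k$ and $2^r-1-k$ have complementary digits. Apply Proposition~\ref{prp_packing} with $D=rd$ and $\vartheta=\delta/(8rd)$. It yields
\[
1-2Ke^{-\vartheta^2R/3}\le\frac{e^{\delta/4}}{1+\delta}\le\frac{1+\delta/2}{1+\delta}\le1-\frac\delta4.
\]
Hence $R\le3\vartheta^{-2}\log(8K/\delta)\ll\delta^{-2}d^2L^3$.
\end{proof}

This does not yet prove the theorem. For odd $n$ the cube root exponent satisfies $3t=1$, although it is far from every element of small order. We exclude such behaviour by finding a gap in the possible numbers of blocks.

\begin{lemma}\label{lem_gap}
If $\deg_S(t)\le d$, where $d\ge1$ is an integer, then
\[
B(t)\le900\,d^2r\qquad\text{or}\qquad B(t)>\frac n{100\,r}.
\]
\end{lemma}

\begin{proof}
Write $B=B(t)$ and assume that $0<B\le n/(100r)$. Put $y_i=\|\xi_i(t)\|$. For fixed $h'$, Lemma~\ref{lem_norm} gives
\[
\frac1n\sum_{0\le h<n}\ \sum_{0\le i<n}\sqrt{y_{i+h}\,y_{i+h'}}
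=\frac1n\Bigl(\sum_{0\le i<n}\sqrt{y_i}\Bigr)^2\le\frac{25B^2}n.
\]
We can thus choose shifts $h_1,\dots,h_r$, one after another, such that for each $j$
\begin{equation}\label{eqn_overlap}
\sum_{j'<j}\ \sum_{0\le i<n}\sqrt{y_{i+h_j}\,y_{i+h_{j'}}}\le\frac{25rB^2}n\le\frac B4.
\end{equation}
Let $u=\sum_j\omega_j2^{h_j}t$, where the $\omega_j\in\{-1,0,1\}$ are not all zero, and let $j$ be the largest index with $\omega_j\ne0$. Then
\[
\|\xi_i(u)\|\ge y_{i+h_j}-\sum_{j'<j}\min\bigl(y_{i+h_j},y_{i+h_{j'}}\bigr).
\]
Indeed, if one of the minima equals $y_{i+h_j}$, the right side is not positive; otherwise this is the triangle inequality. Summing over $i$ and using~\eqref{eqn_overlap}, we find $N(u)\ge B/2-B/4$. Therefore $B(u)\ge B/8$.

It follows that the subset sums of $2^{h_1}t,\dots,2^{h_r}t$ form a set $T$ of $2^r$ elements, whose nonzero differences have at least $B/8$ blocks. Take $P,Q$ as in~\eqref{eqn_PQ} and put $Q_*=\prod_jQ^{2^{h_j}}$. For $u\in T$, the function $Q_*x^u$ on $S$ arises from this product by replacing $Q$ with $P$ in some of the factors. So Proposition~\ref{prp_packing} applies with $D=rd$. The choice $\vartheta=1/(6d)$ gives
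\[
1-2^{r+1}\exp\Bigl(-\frac B{864\,d^2}\Bigr)\le\frac{e^{r/3}}{\varepsilon2^r}\le\frac{2^{-r/2}}\varepsilon\le\frac14.
\]
Hence $B\le864\,d^2(r+2)\log2\le900\,d^2r$.
\end{proof}

\subsection{Finding the subgroup}

Choose $S$ such that $\deg_S(t)\le d$, and let $k$ be given by Lemma~\ref{lem_multiple}. Note that $k<2^{r/2}$. Put
\[
R\eqdef\max\bigl(N(kt),\,1800\,d^2r^3\bigr)\ll\delta^{-2}d^2L^3.
\]
If $n\le400rR$, the theorem follows from $B(t)\le n$. From now on assume that $n>400rR$.

For $h\ge0$ let $m_h\in\{1,\dots,k\}$ be congruent to $2^h$ modulo $k$, and put
\[
u_h\eqdef(2^h-m_h)\,t.
\]
The integer $m_h$ has at most $r/2$ binary digits, so $\deg_S(u_h)\le rd$ by~\eqref{eqn_degS}. Lemmas~\ref{lem_gap} and~\ref{lem_norm} show that
\[
N(u_h)\le R\qquad\text{or}\qquad N(u_h)>\frac n{200r}>2R.
\]
On the other hand, $u_0=0$ and $u_{h+1}=2u_h+(2m_h-m_{h+1})t$, where $2m_h-m_{h+1}\in\{0,k\}$. Thus $N(u_{h+1})\le N(u_h)+R$, and the sequence cannot cross the gap. We conclude that
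\[
N(u_h)\le R\qquad\text{for all }h\ge0.
\]

Let $\E_h$ denote the mean over a period of the sequence $2^h$ modulo the odd number $kM$. Since $\E_hN(u_h)+N(kt)\le2R$, there is an index $i$ such that $\xi=\xi_i(t)$ satisfies
\[
\E_h\|(2^h-m_h)\xi\|+\|k\xi\|\le\frac{2R}n.
\]
Write $\xi\equiv j/k+\zeta\pmod1$ with $j\in\Z$ and $|\zeta|=\|k\xi\|/k$. As $k$ divides $2^h-m_h$, we have $2^h\zeta\equiv(2^h-m_h)\xi+m_h\zeta\pmod1$. Also $|m_h\zeta|\le\|k\xi\|$. Consequently
\begin{equation}\label{eqn_zeta}
\E_h\|2^h\zeta\|\le\frac{2R}n.
\end{equation}
The denominator of $\zeta$ divides $kM$, so this mean is unchanged when $h$ is shifted by $n$. Since $M=2^n-1$, we obtain
\[
\E_h\|2^hM\zeta\|\le\frac{4R}n<\frac1{4r}.
\]
But $M\zeta\equiv-Mj/k\pmod1$. If this were not an integer, the mean would be at least $1/(4r)$ by Lemma~\ref{lem_norm}(b).

Hence $\tau'=Mj/k$ is an integer, and its order in $\Z_M$ divides $k$. We have $\zeta\equiv(2^it-\tau')/M\pmod1$, so~\eqref{eqn_zeta} says that $N(2^it-\tau')\le2R$. The element $\tau=2^{-i}\tau'$ of $\Z_M$ has order at most $k\le(1+\delta)/\varepsilon$, and $B(t-\tau)\le4R$. This proves Theorem~\ref{thm_main}.\qed

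\section{Explicit computation of the shifting constant}\label{sec_shift}

We now prove Theorem~\ref{thm_shift}. Central limit theorems for the difference $\ds(a+t)-\ds(a)$ are known~\cite{EH,SW}, and a joint limit law for two such differences appears in~\cite{AP}. Here we need the joint law of $\ds(a)$ and $\ds(a+t)$.

We use the martingale central limit theorem in the following form~\cite[Corollary~3.1]{HH}. Suppose that the differences in a martingale array tend to zero uniformly, and that the sums of their conditional variances converge in probability to a constant. Then the row sums converge in law to the centred normal distribution with this variance.

\begin{proof}[Proof of Theorem~\ref{thm_shift}]
By compactness it suffices to treat a sequence of pairs $(n,t)$ with $n\to\infty$ and $N(t)/n\to\nu$. Translating by $-t$, we have to count the $a\in\Z_M$ for which $\ds(a)\le n/2$ or $\ds(a+t)\le n/2$.

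Let $a_0,\dots,a_{n-1}$ be independent fair bits. Let $c_0$ be a further independent bit with mean $t/M$, where $0\le t<M$. Define $b_i$ and $c_{i+1}$ by~\eqref{eqn_carry}. Then $c_{i+1}=t_i$ if $a_i=t_i$, and $c_{i+1}=c_i$ otherwise. Hence
\begin{equation}\label{eqn_chain}
\E(c_{i+1}\mid c_0,a_0,\dots,a_{i-1})=\frac{c_i+t_i}2.
\end{equation}
By our choice of $c_0$ and induction, $\E c_i$ is the fractional part of $2^{n-i}t/M$. Distinguishing the two values of $t_i$, we see that $c_i\ne t_i$ with probability $2\|\E c_{i+1}\|$. The signs $\sigma_i=(-1)^{t_i+c_i}$ therefore satisfy
\[
\sum_{0\le i<n}\E\sigma_i=n-4N(t).
\]
By~\eqref{eqn_chain}, the covariance of $\sigma_i$ and $\sigma_j$ is at most $2^{-|i-j|}$ in absolute value. So $n^{-1}\sum_i\sigma_i$ converges in probability to $\rho=1-4\nu$.

Put $X=n^{-1/2}\sum_i(2a_i-1)$ and $Y=n^{-1/2}\sum_i(2b_i-1)$. Since $2b_i-1=\sigma_i(2a_i-1)$, for real $v,w$ we have
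\[
vX+wY=n^{-1/2}\sum_{0\le i<n}(v+w\sigma_i)(2a_i-1).
\]
The sign $\sigma_i$ depends only on $c_0,a_0,\dots,a_{i-1}$, so this is a sum of martingale differences. Their conditional variances add up to a quantity tending to $v^2+w^2+2\rho vw$ in probability. By the Cram\'er--Wold theorem, $(X,Y)$ converges in law to a Gaussian pair with standard marginals and correlation $\rho$.

Apart from the event $a=M$, which has probability $2^{-n}$, the digits of $a+t$ modulo $M$ also arise from~\eqref{eqn_carry}, possibly with the other initial carry. A change of $c_0$ affects no digit beyond the first index with $a_i=t_i$. It thus alters $\sum_ib_i$ by an amount with bounded mean, and does not affect the limit law.

The coordinate axes are null sets for the limit law, even when $\rho=\pm1$. The positive quadrant has mass $\frac12-\frac1{2\pi}\arccos\rho$. The proportion we seek therefore tends to
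\[
\frac12+\frac{\arccos(1-4\nu)}{2\pi}=\frac12+\frac1\pi\arcsin\sqrt{2\nu}.
\]
The last assertion of the theorem follows from Lemma~\ref{lem_norm}(a).
\end{proof}

\begin{example}
Summing the inequality $\|\xi\|+\frac12\|2\xi\|\le\frac12$ over $\xi=\xi_i(t)$ gives $N(t)\le n/3$. For even $n$, equality holds at $t=M/3$. The largest possible shifting constant is thus asymptotically $\frac1\pi\arcsin\sqrt{2/3}=0.304\ldots$, and the cubic residue symbol attains it.
\end{example}

\section{Further results and open problems}\label{sec_further}

\subsection{Approximation in degree $\sqrt B$}\label{sec_upper}

The construction below combines (AW) with the standard way of multiplying many polynomials in parallel, namely evaluation, discrete logarithms and interpolation; see~\cite{HV} and the references there.

\begin{proof}[Proof of Proposition~\ref{prp_upper}]
Choose $\tau$ of order at most $K$ such that $u=t-\tau$ has $m=B_K(t)$ blocks. On a subgroup of density at least $1/K$ we have $x^t=x^{u^+}/x^{u^-}$. We may assume that $m\ge1$. By averaging over the subgroup, it is enough to compute each of $x^{u^+}$ and $x^{u^-}$ with error $1/(2n)$ in degree $O(\sqrt m(\log n)^{5/2})$.

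Write $\F=\F_2[X]/(f)$. We have to multiply $m\le n$ polynomials of degree less than $n$, whose coefficients are linear in $x$. Let $\mathbb K$ be a field with $2^e$ elements, where $n^2\le2^e<2n^2$. The product, and hence its residue modulo $f$, is an $\F_2$-linear function of its values on $\mathbb K$. So it suffices to multiply $m$ elements $y_1,\dots,y_m\in\mathbb K$, each linear in $x$, with error $1/(4n^3)$.

Let $g$ generate $\mathbb K^*$. Let $\ell_{j,b}$, $0\le b<e$, be the binary digits of the logarithm of $y_j$ to the base $g$, and set them to zero if $y_j=0$. These digits and the indicators of the events $y_j\ne0$ have degree at most $e$ in $x$. Moreover,
\[
y_1\cdots y_m=\mathbf 1\{\text{all }y_j\ne0\}\prod_{0\le b<e}g^{2^b(\ell_{1,b}+\dots+\ell_{m,b})}.
\]
Every coordinate of each of these $e+1$ factors is a symmetric function of $m$ such bits. Apply (AW) to all of them, with error $1/(4n^3(e^2+1))$. The resulting degree is $O(e^2\sqrt{m\log n})$.
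\end{proof}

\subsection{A single output bit}

Let $\Tr:\F\to\F_2$ be the trace. For power permutations, Theorem~\ref{thm_main} also bounds the correlation of each component $\Tr(\lambda x^t)$ with Boolean polynomials.

\begin{theorem}\label{thm_trace}
Let $t$ be coprime to $M$, let $\lambda\in\F^*$, and let $p:\F\to\F_2$ have degree at most $d$, where $d\ge1$. For every $K\ge1$ with $B_K(t)>0$ we have
\[
\Bigl|\,2^{-n}\sum_{x\in\F}(-1)^{\Tr(\lambda x^t)+p(x)}\Bigr|
\ll\frac1{\sqrt K}+\frac{d\,(\log n)^{7/2}}{\sqrt{B_K(t)}}.
\]
If $n$ is prime, the left side is $O\bigl(d(\log n)^{7/2}B(t)^{-1/2}\bigr)$.
\end{theorem}

\begin{proof}
We use the multiplicative self-reducibility of $x^t$, as Kopparty~\cite{Kopparty} does, followed by Goldreich--Levin decoding~\cite{GL}. Denote the left side by $\Delta$. We may assume that $\Delta\ge1/n$, and, replacing $p$ with $p+1$ if necessary, that the sum is positive.

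For $v\in\F$ let $\kappa(v)$ be the solution of $\lambda\kappa^t=v$, and put $g_x(v)=p(\kappa(v)x)$. For fixed $v$ this has degree at most $d$ in $x$. For fixed $x\ne0$ it equals $\Tr(vx^t)$ for a proportion $(1+\Delta)/2$ of all $v$.

Let $\ell$ be minimal with $m=2^\ell-1\ge32/\Delta^2$, so that $2^\ell\le66/\Delta^2$. Choose $v_1,\dots,v_\ell\in\F$ and $b_1,\dots,b_\ell\in\F_2$ independently and uniformly. For nonempty $J\subseteq\{1,\dots,\ell\}$ let $v_J$ and $b_J$ be the corresponding sums. Define $G_x(v)$ as the majority of the $m$ bits $g_x(v+v_J)+b_J$.

Fix $x\ne0$ and condition on the event that $b_j=\Tr(v_jx^t)$ for all $j$. This event has probability $2^{-\ell}$ and is independent of the $v_j$. The points $v+v_J$ are uniform and pairwise independent. By Chebyshev's inequality, $G_x(v)\ne\Tr(vx^t)$ has probability at most $1/(m\Delta^2)\le1/32$ for each $v$. So with probability at least $3/4$, the function $G_x$ is wrong for at most one eighth of all $v$.

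Suppose that this is the case. Let $e_1,\dots,e_n$ be a basis of $\F$ over $\F_2$. For uniform $w\in\F$, the bit $G_x(e_i+w)+G_x(w)$ equals $\Tr(e_ix^t)$ with probability at least $3/4$. Take the majority over $m'=O(\log n)$ independent choices of $w$. By Hoeffding's inequality we obtain all $n$ bits $\Tr(e_ix^t)$ with probability at least $2/3$. They determine $x^t$ linearly.

Altogether this procedure computes $x^t$ with probability at least $2^{-\ell-1}$. Express the outer majorities exactly, in degree at most $m'$. Replace the at most $2nm'$ inner majorities using (AW), with error $2^{-\ell-2}/(2nm')$ each. After fixing all random choices suitably, we have a map of degree $O(d\Delta^{-1}(\log n)^{3/2})$ that agrees with $x^t$ on a set of density at least $2^{-\ell-2}\ge\Delta^2/264$. Theorem~\ref{thm_main}, with $\delta=1$, gives
\[
B_{528/\Delta^2}(t)\ll d^2\Delta^{-2}(\log n)^7.
\]
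Either $528/\Delta^2>K$, or the left side is at least $B_K(t)$. In both cases the stated bound follows. For prime $n$, take $K=n$.
\end{proof}

Exponentially small correlation with polynomials of low degree has recently been proved for the parity of several majorities~\cite{CHLLTV}. We do not know whether a bound of that strength holds uniformly in the setting of Theorem~\ref{thm_trace}.

\subsection{Few long blocks}

Suppose that constant-depth circuits of quasipolynomial size compute $x^t$ on a set of density $2^{-(\log n)^{O(1)}}$. By Corollary~\ref{cor_circuit},
\[
B_K(t)\le(\log n)^{O(1)}\qquad\text{for some }K\le2^{(\log n)^{O(1)}}.
\]
Conversely, under this condition~\eqref{eqn_pm} provides such circuits, if they are allowed a single inversion in $\F$. What is not settled is thus the case of a few long blocks, of which $t=-1$ is the extreme example. Theorem~\ref{thm_main} cannot address it, because $D_1(-1)\le1$.

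\begin{problem}
Does inversion in $\F$ have constant-depth circuits of quasipolynomial size?
\end{problem}

\end{document}
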